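\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\US}{\mathrm{US}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\CV}{\mathrm{CVNRD}}
\newcommand{\CVP}{\mathrm{CVNRD}^{+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Sparsifying Real-Valued Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

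\begin{document}
\maketitle

\begin{abstract}
A $(1\pm\eps)$-sparsifier of a code $C\subseteq\R_{\ge0}^m$ is a reweighted set of coordinates that preserves the weight of every codeword to within a factor $1\pm\eps$. Khanna, Putterman, and Sudan (2026) related the size of such sparsifiers to the \emph{continuous-valued non-redundancy} ($\CV$) of $C$. Their upper bound measures $\CV$ at scale $\eps^4/\log^8m$ and loses a polynomial of degree above $150$ in $1/\eps$ and $\log m$. Their lower bound applies only to unbiased randomized schemes, and they conjectured that it holds for all sparsifiers.

We prove this conjecture, with a bound that is stronger by a factor of $1/\eps$. We then determine the overhead in the upper bound. It suffices to measure $\CV$ at scale $\Theta(\eps)$, and our bound is optimal in all parameters simultaneously, up to the logarithm of one of its factors. The matching construction also shows that the original upper bound needs a hypothesis on the aspect ratio of the code, or else a small relaxation of the definition. For the relaxed parameter, maximized over scales $\Omega(\eps)$, every code has a sparsifier of size $O(\CV\cdot\eps^{-2}\log^3m)$, and this is optimal up to a constant factor. Finally, we show that any bound for arbitrary sparsifiers carries over to unbiased ones, at the cost of a factor $O(\log(1/\eps))$ in size and a constant factor in accuracy.
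\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{real-valued code} is a set $C\subseteq\R_{\ge0}^m$, and the weight of a codeword is $\wt(c)=\sum_jc_j$. A vector $w\in\R_{\ge0}^m$ is a \emph{$(1\pm\eps)$-sparsifier} of $C$ if $\ip wc\in(1\pm\eps)\wt(c)$ for all $c\in C$. Its size is the size of its support. This paper asks how precisely the block-diagonal substructures of $C$ determine the smallest possible size.

\subsection{Background}

Cut sparsifiers~\cite{BK96}, spectral sparsifiers~\cite{ST11}, and sparsifiers of linear codes~\cite{KPS24} are all instances of this problem. For Boolean codes the answer is governed by the non-redundancy $\NRD(C)$, the order of the largest identity submatrix. Brakensiek and Guruswami~\cite{BG25} proved that $O(\NRD(C)\eps^{-2}\log^6m)$ coordinates suffice. Lovett, Meka, and Wang~\cite{LMW26} reduced the overhead to $\eps^{-2}\log m\cdot\mathrm{poly}(\log(\NRD(C)/\eps),\log\log m)$.

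\paragraph{Real-Valued Codes.}
Khanna, Putterman, and Sudan~\cite{KPS26} developed the corresponding theory for real values, and we follow their conventions. Codes are closed under positive scaling. The \emph{unweighted sparsifiability} $\US(C,\eps)$ is the least $k$ such that every restriction $C|_S$, $S\subseteq[m]$, has a $(1\pm\eps)$-sparsifier of size at most $k$. A \emph{random sparsifier} is a random nonnegative vector $w$ with $\E w=\one$ that is a $(1\pm\eps)$-sparsifier with probability at least $1-1/m$. The \emph{random sparsifiability} $\RS(C,\eps)$ is defined like $\US(C,\eps)$, using the expected size of random sparsifiers.

\begin{definition}[\cite{KPS26}]\label{def:cv}
Let $\delta,\chi,\rho\in(0,1]$. A \emph{$(\delta,\chi,\rho)$-witness} consists of disjoint nonempty sets $A_i\subseteq[m]$, subcodes $C_i\subseteq C$, and heights $b_i>0$ with the following properties.
\begin{enumerate}
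\item If $A_i=\{j\}$, then $C_i=\{c\}$ and $c_j=b_i$.
\item If $|A_i|\ge2$, then there is $0\le b_i'<(1-\delta)b_i$ such that, for each $B\subseteq A_i$, some $c\in C_i$ takes values in the \emph{low window} $[b_i',(1+\delta\chi)b_i']$ on $B$ and in the \emph{high window} $[b_i,(1+\delta\chi)b_i]$ on $A_i\setminus B$.
\item On $\bigcup_{i'\ne i}A_{i'}$, each $c\in C_i$ has total weight at most $\rho b_i|A_i|$, and all its entries are at most $\rho b_i$.
\end{enumerate}
$\CV(C,\delta,\chi,\rho)$ is the largest size $\sum_i|A_i|$ of such a witness.
\end{definition}

The main theorem of~\cite{KPS26} states that, with $\eps'=\eps^4/(10^{13}\log^8m)$,
\begin{align}
\US(C,\eps)&\le\frac{\CV(C,\eps',\chi,\rho)}{\chi^6\rho}\cdot\mathrm{poly}(\log m,\eps^{-1}),\label{eq:oldub}\\
\RS(C,\eps)&=\Omega\left(\eps\cdot\CV\Big(C,10\eps,\frac1{100\log^2m},\frac{\eps}{100\log^2m}\Big)\right).\label{eq:oldlb}
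\end{align}
The two bounds concern different models and different scales, and the proof of \eqref{eq:oldub} gives a polynomial of degree above $150$ in each argument. The authors conjecture that $\CV$ is a lower bound for all sparsifiers. They also ask how $\US$ compares with $\RS$.

\subsection{Our Contributions}

We need two more notions. A code has \emph{aspect ratio at most $R$} if, within each codeword, any two nonzero entries have ratio at most $R$. We write $\CVP$ for the parameter of Definition~\ref{def:cv} with the low window replaced by
\[
[\,b_i',\ b_i'+\delta\chi b_i\,].
\]
The two windows then have equal length, and $\CV\le\CVP$.

\subsubsection{A Lower Bound for All Sparsifiers}

\begin{theorem}\label{thm:lb}
For every code $C$ and all $\delta\in(0,1)$, $\chi\in(0,1/10]$ and $\rho\in(0,1]$,
\[
\US(C,\delta/10)=\Omega\big(\min\{1,\delta/\rho\}\cdot\CVP(C,\delta,\chi,\rho)\big).
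\]
\end{theorem}

With the parameters of \eqref{eq:oldlb}, this gives $\US(C,\eps)=\Omega(\CV)$. So the conjecture holds, and the factor $\eps$ in \eqref{eq:oldlb} is not needed. The factor $\min\{1,\delta/\rho\}$ is optimal (Remark~\ref{rem:small}).

\subsubsection{A Tight Upper Bound}

\begin{theorem}\label{thm:ub}
Let $m\ge2$, let $C\subseteq\R_{\ge0}^m$ contain a nonzero codeword, and let $\eps\in(0,1)$, $\chi,\rho\in(0,1]$ and $0<\delta\le2^{-20}\eps$. Then $\US(C,\eps)$ and $\RS(C,\eps)$ are both
\[
O\left(\frac{\log^3m}{\rho\,\eps^2}\cdot N\right)
\]
for each of the following choices of $N$.
\begin{enumerate}
\item[(a)] $N=\Gamma\log\Gamma\cdot\CV(C,\delta,\chi,\rho)$ with $\Gamma=\log(2R)/(\delta\chi)^2$, if $C$ has aspect ratio at most $R$.
\item[(b)] $N=\Gamma\log\Gamma\cdot\CVP(C,\delta,\chi,\rho)$ with $\Gamma=1/(\delta\chi)^2$.
\item[(c)] $\displaystyle N=\frac{\log(2/\chi)}{\chi^2}\sum_{1\le k\le20+\log(1/\eps)}k^52^{-k}\,\CVP(C,2^{-k},\chi,\rho)$.
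\end{enumerate}
The sparsifier is obtained by sampling coordinates independently.
\end{theorem}

The scale $\Theta(\eps)$ cannot be raised (Remark~\ref{rem:small}). Part (c) and Theorem~\ref{thm:lb} immediately give a two-sided bound with the same $\eps^{-2}$ gap as in the Boolean theory.

\begin{corollary}\label{cor:two}
Write $N_\delta=\CVP(C,\delta,1/10,1/2)$ and $\Lambda(\eps)=\sup_{\eps\le\delta<1}\delta N_\delta$. For every code $C$ and $\eps<1/10$,
\[
\Omega\big(\Lambda(10\eps)\big)\le\US(C,\eps)\le O\big(\Lambda(2^{-20}\eps)\cdot\eps^{-2}\log^3m\,\log^6(1/\eps)\big).
\]
Moreover, $\US(C,\eps)=O\big(\eps^{-2}\log^3m\cdot\max_{2^{-20}\eps\le\delta\le1/2}N_\delta\big)$.
\end{corollary}

A single construction shows that these overheads are necessary.

\begin{theorem}\label{thm:tight}
Let $\eps\in(0,1/256]$ and $\omega,\rho\in(0,1/2]$. Let $n$ be a power of $16$ that is sufficiently large in terms of these parameters, and let $U\in[n]$. There is a code $C$ of length $m=n^{\Theta(1)}$ and aspect ratio at most $2^{O(\log m+\omega U)}$ such that, whenever $\delta\chi\le\omega$,
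\[
\frac{\US(C,\eps)}{\CV(C,\delta,\chi,\rho)}=\Omega\left(\frac{U\log^3m}{\rho\,\eps^2\omega}\right),
\qquad
\frac{\US(C,\eps)}{\CVP(C,\delta,\chi,\rho)}=\Omega\left(\frac{\log^3m}{\rho\,\eps^2\omega}\right).
\]
\end{theorem}

This has three consequences.
\begin{itemize}
\item Take $\omega=\delta\chi$ and $U\ge\omega^{-1}\log n$. Then Theorem~\ref{thm:ub}(a) is optimal in $\eps,\delta,\chi,\rho,m$ and $R$ simultaneously, up to the factor $\log\Gamma$. We do not know whether that factor is needed.
\item Take $\omega=1/2$. Then the last bound of Corollary~\ref{cor:two} is optimal up to a constant factor.
\item Take $U=n$ with $\eps,\omega,\rho$ constant. Then $\US/\CV=m^{\Omega(1)}$, so \eqref{eq:oldub}, read literally, fails for codes of unrestricted aspect ratio.
\end{itemize}
The cause of the last point is that negligible entries of different orders of magnitude never share a multiplicative low window. The window-tightening step of~\cite{KPS26} groups only the values in a range of ratio $m^3$. One can repair the statement by bounding the aspect ratio or by passing to $\CVP$, and parts (a) and (b) improve \eqref{eq:oldub} under the two repairs. The graph and hypergraph arguments of~\cite{KPS26} use only an upper bound on the low values, so they are compatible with $\CVP$.

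\subsubsection{Random Versus Arbitrary Sparsifiers}

\begin{theorem}\label{thm:rs}
For every code $C$ and $\eps\in(0,1/9)$, we have $\RS(C,9\eps)\le2\lceil2\log(1/\eps)\rceil\cdot\US(C,\eps)+1$.
\end{theorem}

The loss does not depend on $m$. We do not settle whether $\RS(C,\eps)=O(\US(C,\eps))$ holds with the same accuracy on both sides.

\subsection{Technical Overview}

\paragraph{The Lower Bound.}
A biased sparsifier may put huge weights on a few coordinates. It can then use the small off-block entries of a codeword to estimate its weight, which defeats a block-by-block argument. We instead count, in the spirit of sketching lower bounds for cuts~\cite{CKST19}. A witness of size $\ell$ has $2^{\Omega(\ell)}$ restrictions whose sparsifiers are pairwise far apart in a suitable seminorm. A volume argument shows that only $2^{O(k)}$ of them can be supported on the same $k$ coordinates.

\paragraph{The Upper Bound.}
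The proofs in~\cite{BG25,KPS26} halve the code $\log m$ times and pay for each round in accuracy. We sample once. We start with tiny sampling probabilities and raise them on any shattered set that is heavy after reweighting. When no such set remains, a chaining argument shows that the sample is a sparsifier. The shattered sets found along the way account for the expected sample size, and we convert them into a witness.

The conversion follows the plan of~\cite{KPS26}: tighten the windows, subsample the blocks, and remove large off-block entries. Two of these steps need new proofs to be tight. We tighten windows with the one-inclusion algorithm of~\cite{HLW94}; see~\cite{JPR25} for related comparisons between notions of shattering. We remove large entries at constant cost using the planting idea from proofs of the spread lemma~\cite{FKNP21,MNSZ22}.

\section{Preliminaries}

Logarithms are to base $2$, and $L=\log(2m)$. Unnamed constants are absolute.

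\subsection{Blocks}

A family of vectors \emph{shatters} a set $A$ with low sets $X_j^0$ and high sets $X_j^1$ if, for each $\sigma\in\zo^A$, it contains a vector $c^\sigma$ with $c^\sigma_j\in X_j^{\sigma_j}$ for all $j\in A$. A \emph{block} is a nonempty shattered set together with one codeword $c^\sigma$ for each $\sigma$. We use two kinds.
\begin{itemize}
\item A \emph{tight $(\delta,\chi)$-block of height $b>0$} has $X_j^0=[b',b'+\delta\chi b]$ and $X_j^1=[b,(1+\delta\chi)b]$, for some $0\le b'<(1-\delta)b$. It is \emph{strict} if one can take $X_j^0=[b',(1+\delta\chi)b']$.
\item A \emph{loose $k$-block of height $a>0$} has $X_j^0=[0,\gamma_j]$ and $X_j^1=[\gamma_j+2^{-k}a,\infty)$, for some thresholds $\gamma_j\in[a,8a]$.
\end{itemize}
A nonempty subset of a block is a block of the same kind.

\subsection{Combinatorial Tools}

The Sauer--Shelah lemma~\cite{Sau72,She72} states that a set $F\subseteq\zo^r$ of VC-dimension $d$ has $|F|\le\sum_{i\le d}\binom ri$. For $r\ge1$ it follows that
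\begin{equation}\label{eq:ss}
|F|>2^{r-1}\ \Longrightarrow\ d\ge r/2,\qquad\qquad|F|\ge2^{0.9r}\ \Longrightarrow\ d\ge r/4 .
\end{equation}

\begin{claim}\label{clm:trim}
Let $A$ be a block, and let $\phi\ge0$ be a function with $\E_\sigma\phi(c^\sigma)\le y$ for uniform $\sigma$. Every nonempty $A'\subseteq A$ has a subset of size at least $|A'|/2$ that is shattered by the codewords with $\phi(c^\sigma)\le3y$.
\end{claim}
\begin{proof}
At least two thirds of the patterns $\sigma$ satisfy $\phi(c^\sigma)\le3y$. Their restrictions include at least two thirds of $\zo^{A'}$. Apply \eqref{eq:ss}.
\end{proof}

\begin{lemma}[\cite{HLW94}]\label{lem:hlw}
If $F\subseteq\zo^r$ has VC-dimension at most $d$, then the subgraph of the hypercube induced by $F$ has an orientation with all out-degrees at most $d$.
\end{lemma}

\begin{lemma}[\cite{HW87}]\label{lem:net}
Let $P$ be a finitely supported distribution on $\R^d$ and $\alpha\in(0,1/2)$. With probability at least $2/3$, a sample of $O((d/\alpha)\log(d/\alpha))$ independent points from $P$ meets every halfspace of measure at least $\alpha$.
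\end{lemma}

\section{Warming Up: From Overlapping Blocks to a Witness}

Both of our main bounds use the following lemma.

\begin{lemma}\label{lem:clean}
Let $\kappa=1/5000$. Let $(A_i)$ be a finite list of tight $(\delta,\chi)$-blocks inside $V\subseteq[m]$, with heights $b_i$, such that each coordinate lies in at most $M$ of them, where $M\ge1$. Suppose $0<qM\le1/8$, and suppose every codeword $c$ of the $i$th block satisfies
\[
qM\cdot\wt(c|_{V\setminus A_i})\le\kappa\rho\,b_i|A_i| .
\]
Then $\CVP(C,\delta,\chi,\rho)\ge\frac q{256}\sum_i|A_i|$. If the blocks are strict, the same holds for $\CV$.
\end{lemma}

\begin{proof}
\emph{Step 1: reducing the off-block weight.}
Select each block independently with probability $q$. Let $O_i$ be the union of the selected blocks other than the $i$th. Each coordinate lies in $O_i$ with probability at most $qM$. So by Markov's inequality, conditioned on selecting $i$, with probability at least $1/2$ we have both
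\[
|A_i\cap O_i|\le|A_i|/2\qquad\text{and}\qquad\E_\sigma\wt(c^\sigma|_{O_i\setminus A_i})\le4\kappa\rho b_i|A_i|.
\]
For each such $i$, apply Claim~\ref{clm:trim} to $A_i\setminus O_i$. This gives a block $A_i'$ of size $r_i\ge|A_i|/4$ whose codewords have weight at most $48\kappa\rho b_ir_i\le\rho b_ir_i/100$ on $O_i\setminus A_i$. The blocks $A_i'$ are disjoint, and $O_i\setminus A_i$ contains all of them except $A_i'$. Fix an outcome whose total size $\ell=\sum_ir_i$ is at least $\frac q8\sum_i|A_i|$, and let $V'=\bigcup_iA_i'$.

\emph{Step 2: removing large off-block entries.}
For $\sigma\in\zo^{A_i'}$, let $Z_i(\sigma)$ be the set of coordinates of $V'\setminus A_i'$ where $c^\sigma$ exceeds $\rho b_i$. Then $|Z_i(\sigma)|\le r_i/100$. Choose a uniform subset $W\subseteq V'$ and uniform patterns $\sigma_i\in\zo^{A_i'}$, all independently. Put
\[
Y_i=W\cup Z_i(\sigma_i),\qquad F_i=\{\sigma:Z_i(\sigma)\subseteq Y_i\},\qquad\Delta_i=r_i-\log|F_i|\ge0 .
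\]
The entropies satisfy $H(Y_i)\le\ell$ and $H(Y_i\mid\sigma_i)\ge\ell-r_i/100$. Hence $H(\sigma_i\mid Y_i)\ge r_i-r_i/100$. Since $\sigma_i\in F_i$ and $F_i$ is determined by $Y_i$, we get $\E\Delta_i\le r_i/100$.

Delete $\bigcup_iY_i$, and let $B_i$ be what remains of $A_i'$. Then
\[
\E\sum_i\big(|B_i|-r_i/4-10\Delta_i\big)\ge\Big(\frac12-\frac1{100}-\frac14-\frac1{10}\Big)\ell\ge\frac\ell8 .
\]
Fix an outcome attaining this bound, and keep the indices whose summand is positive. For these, $F_i$ has at least $2^{|B_i|-\Delta_i}\ge2^{0.9|B_i|}$ restrictions to $B_i$. By \eqref{eq:ss}, it shatters a set $A_i''\subseteq B_i$ with $|A_i''|\ge|B_i|/4\ge r_i/16$. These sets have total size at least $\ell/32$.

A codeword indexed by $F_i$ has no entry above $\rho b_i$ on the other remaining blocks. Its weight there is at most $\rho b_ir_i/100\le\rho b_i|A_i''|$. Thus the sets $A_i''$ form a witness. For a singleton we keep only its high codeword and raise the height to the value of that codeword.
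\end{proof}

\section{A Lower Bound Against All Sparsifiers}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take a largest witness for $\CVP(C,\delta,\chi,\rho)$. Each of its sets is a tight block; for a singleton, a small multiple of its codeword serves as the low codeword. Apply Lemma~\ref{lem:clean} with $M=1$, with off-block parameter $\rho'=\delta/200$, and with $q=\min\{1/8,\kappa\rho'/\rho\}$. We obtain a $(\delta,\chi,\rho')$-witness $(A_i,C_i)$ for $\CVP$, with each $C_i$ finite, of size
\[
\ell=\Omega\big(\min\{1,\delta/\rho\}\cdot\CVP(C,\delta,\chi,\rho)\big).
\]
It remains to show that $k:=\US(C,\delta/10)$ is $\Omega(\ell)$. We may assume $1\le k\le\ell$.

\emph{The seminorm.}
Rescale each $C_i$ so that $b_i=1$. Put $g_i=1-b_i'$ if $|A_i|\ge2$, and $g_i=1$ for a singleton. Then $g_i\ge\delta$. For $x$ supported on $V=\bigcup_iA_i$, define
\[
\|x\|=\sum_i\frac1{g_i}\max_{c\in C_i}|\ip xc| .
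\]

\emph{The restrictions.}
In each block with $|A_i|\ge2$, choose $\lfloor|A_i|/2\rfloor$ disjoint pairs. Assign one bit to each pair and one bit to each singleton block. There are $D\ge\ell/3$ bits in total. A string $\tau\in\zo^D$ defines a set $S_\tau\subseteq V$: the bit of a pair selects one of its two elements, and the bit of a singleton decides whether to include it.

Suppose $\tau$ and $\tau'$ differ in $h$ bits, and let $x=\one_{S_\tau}-\one_{S_{\tau'}}$. Off-block entries affect $\|x\|$ by at most $\sum_i\rho'|A_i|/g_i\le\ell/200\le0.015D$. Inside block $i$, each differing bit contributes at most $g_i+\delta\chi\le1.1g_i$ to $|\ip xc|$. Some $c\in C_i$ makes all these contributions have the same sign and magnitude at least $g_i-\delta\chi\ge0.9g_i$: take the codeword that is high on $S_\tau\cap A_i$ and low on the rest of $A_i$, or the only codeword if $A_i$ is a singleton. Therefore
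\begin{equation}\label{eq:sep}
0.9h-0.015D\le\|\one_{S_\tau}-\one_{S_{\tau'}}\|\le1.115D .
\end{equation}
Let $w^\tau$ be a $(1\pm\delta/10)$-sparsifier of $C|_{S_\tau}$ of size at most $k$. If block $i$ carries $D_i$ bits, then every $c\in C_i$ has $\wt(c|_{S_\tau})\le1.1D_i+\rho'|A_i|$. Since $\delta/(10g_i)\le0.1$,
\begin{equation}\label{eq:err}
\|w^\tau-\one_{S_\tau}\|\le0.1\,(1.1D+\rho'\ell)\le0.112D .
\end{equation}

\emph{Counting.}
The Gilbert--Varshamov bound gives at least $2^{0.08D}$ strings at pairwise distance at least $D/3$. By \eqref{eq:sep} and \eqref{eq:err}, the corresponding vectors $w^\tau$ have pairwise distances in $[0.06D,1.34D]$. By comparing volumes of balls, a $k$-dimensional seminormed space contains at most $(1+2\cdot1.34/0.06)^k\le46^k$ such vectors. Each $w^\tau$ lies in one of $\binom\ell k$ coordinate subspaces of dimension $k$. Hence
\[
2^{0.08\ell/3}\le\binom\ell k46^k\le(46e\ell/k)^k,
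\]
which forces $k=\Omega(\ell)$.
\end{proof}

\section{Sparsifying Real-Valued Codes}

In this section we prove Theorem~\ref{thm:ub}. It suffices to treat $S=[m]$, because zeroing the coordinates outside $S$ creates no new witness and does not increase the aspect ratio. We may assume $\eps\ge1/m$, since otherwise all three bounds are $\Omega(m)$.

\subsection{Defining the Sampling Probabilities}

Let $\mathcal B=\{c\in C:\wt(c)\le1\}$. Choose the integer $k_0$ with $\eps/2000<2^{-k_0}\le\eps/1000$, and set
\[
\mu=c_0\eps^2/L^2,\qquad\mu_k=\mu\cdot4^k/k^4\quad(1\le k\le k_0),
\]
where $c_0>0$ is a sufficiently small constant. Then $\mu/2\le\mu_k\le1$.

Let $p\in(0,1]^m$, let $1\le k\le k_0$, and let $b$ be an integer power of two. A set $A\subseteq\{j:p_j<1\}$ is \emph{$(k,b)$-shattered} if the vectors $(c_j/p_j)_j$, $c\in\mathcal B$, shatter it with low sets $[0,\gamma_j]$ and high sets $[\gamma_j+2^{-k}b,\infty)$ for some $\gamma_j\in[b,2b]$. It is \emph{heavy} if also $b|A|\ge\mu_k$. We define $p$ as follows.

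\begin{quote}
Start with $p_j=1/m$ for all $j$. While a heavy set $A$ exists, for any $k$ and $b$, add $1/m$ to $p_j$ for every $j\in A$.
\end{quote}

This stops within $m^2$ steps. For the final $p$, let $w_j=1/p_j$ with probability $p_j$ and $w_j=0$ otherwise, independently. Then $\E w=\one$ and the expected size is $\sum_jp_j$.

\subsection{Correctness of the Sparsifier}

\begin{lemma}\label{lem:correct}
With probability at least $1-1/m$, the vector $w$ is a $(1\pm\eps)$-sparsifier of $C$.
\end{lemma}

We first observe that
\begin{equation}\label{eq:entry}
c_j/p_j<16\mu\qquad\text{whenever }c\in\mathcal B\text{ and }p_j<1 .
\end{equation}
Indeed, if $2b\le c_j/p_j<4b$, then $c$ and a small multiple of $c$ show that $\{j\}$ is $(1,b)$-shattered. This set is not heavy, so $b<\mu_1=4\mu$.

Fix $J\subseteq\{j:p_j<1\}$. Let $\mathcal F$ be the set of vectors $f=(c_j/p_j)_{j\in J}$ with $c\in\mathcal B$ and $\|f\|_1\le1$. For a power of two $b$, define the \emph{layer} $f^b$ by $f^b_j=\min\{\max\{f_j-b,0\},b\}$. Let $G_{b,s}$ be the set of layers $f^b$, $f\in\mathcal F$, that have at most $s$ nonzero entries.

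The next claim adapts the separating-tree argument of Mendelson and Vershynin~\cite{MV03} to sparse vectors.

\begin{claim}\label{clm:pack}
Let $k\le k_0$. If $P\subseteq G_{b,s}$ has pairwise Euclidean distances greater than $16\cdot2^{-k}b\sqrt s$, then $|P|\le(1+m2^k)^{2\mu_k/b}$.
\end{claim}

\begin{proof}
Replace each $g\in P$ by the integer vector $\lceil2^kg/b\rceil\in\{0,\dots,2^k\}^J$. These vectors have at most $s$ nonzero entries, and their pairwise distances exceed $16\sqrt s-\sqrt{2s}>14\sqrt s$.

Let $Y$ be uniform on any subset $P'$ of at least two of these vectors. Then $\sum_j\Var(Y_j)\ge49s$ and $\sum_j\Pr[Y_j\ne0]\le s$. So some $j$ has $\Var(Y_j)>12\Pr[Y_j\ne0]$. We claim that for some integer $h$, the numbers $\alpha=\Pr[Y_j<h]$ and $\beta=\Pr[Y_j>h]$ are positive and satisfy $\sqrt\alpha+\sqrt\beta\ge1$.

Suppose not, and let $M$ be an integer median of $Y_j$. For $h>M$, put $u=\Pr[Y_j\ge h]\le1/2$. Then $\sqrt\beta\le1-\sqrt{1-u}\le u$, so $\beta\le u/2$. The same argument applies below $M$. Thus $\Pr[|Y_j-M|\ge i]\le2^{1-i}\Pr[Y_j\ne M]$ for $i\ge1$, and
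\[
\Var(Y_j)\le\sum_{i\ge1}(2i-1)2^{1-i}\Pr[Y_j\ne M]=6\Pr[Y_j\ne M]\le12\Pr[Y_j\ne0].
\]
The last step holds because $M\ne0$ implies $\Pr[Y_j\ne0]\ge1/2$. This is a contradiction.

Let $\nu(P')$ count the pairs $(A,(h_i)_{i\in A})$ with integer $h_i$, including the empty pair, such that $P'$ shatters $A$ with low sets $(-\infty,h_i)$ and high sets $(h_i,\infty)$. Let $P_-$ and $P_+$ be the parts of $P'$ with $Y_j<h$ and $Y_j>h$. A pair counted for both parts cannot involve $j$. Adding $(j,h)$ to it gives a pair counted for $P'$ but for neither part. Hence $\nu(P')\ge\nu(P_-)+\nu(P_+)$, and induction gives $\nu(P')\ge\sqrt{|P'|}$.

Every pair counted by $\nu(P)$ has $1\le h_i<2^k$. Its set $A$ is $(k,b)$-shattered with thresholds $\gamma_i=b+(h_i-1)2^{-k}b$, so $|A|<\mu_k/b$. Therefore $\nu(P)\le(1+m2^k)^{\mu_k/b}$.
\end{proof}

\begin{claim}\label{clm:chain}
For uniform $\xi\in\{\pm1\}^J$, with probability at least $1-1/(2m)$, every $f\in\mathcal F$ satisfies $|\ip\xi f|<\eps/7$.
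\end{claim}

\begin{proof}
Let $b_0$ be the power of two in $(\eps/(200m),\eps/(100m)]$. Then $f=\min\{f,b_0\}+\sum_{b\ge b_0}f^b$, where $b$ ranges over powers of two. By \eqref{eq:entry}, only the $O(L)$ layers with $b\le16\mu$ can be nonzero.

Fix such a $b$ and a power of two $s\le2m$. For $5\le k\le k_0$, let $P_k$ be a maximal subset of $G_{b,s}$ with pairwise distances greater than $16\cdot2^{-k}b\sqrt s$, and put $P_4=\{0\}$. For each $k\ge4$, every $g\in G_{b,s}$ is within distance $16\cdot2^{-k}b\sqrt s$ of some $g_k\in P_k$. The differences $g_k-g_{k-1}$ have length at most $48\cdot2^{-k}b\sqrt s$. By Claim~\ref{clm:pack}, they take at most $\exp(O(L\mu_k/b))$ values.

Note that $\mu_k/b\ge1/32$. Apply Hoeffding's inequality and a union bound over these differences and over the $O(L^3)$ triples $(b,s,k)$. With probability at least $1-1/(2m)$, all the differences satisfy
\[
|\ip\xi{g_k-g_{k-1}}|=O\big(2^{-k}b\sqrt s\cdot\sqrt{L\mu_k/b}\big)=O\big(k^{-2}\sqrt{bsL\mu}\big).
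\]
The remainder $g-g_{k_0}$ has at most $2s$ nonzero entries, so its $\ell_1$ norm is at most $23\cdot2^{-k_0}bs$.

Now fix $f\in\mathcal F$. For each nonzero layer, let $s_b$ be its support size rounded up to a power of two. Then $\sum_bbs_b\le2\sum_j\sum_{b<f_j}b\le4$. Summing over $k$ and applying Cauchy--Schwarz over the $O(L)$ layers gives
\[
|\ip\xi f|\le\frac\eps{100}+92\cdot2^{-k_0}+O(L\sqrt\mu)<\frac\eps7,
\]
provided $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
We use symmetrization. Let $w'$ be an independent copy of $w$. Suppose $w$ fails on a codeword $c$ of weight $1$, so that $\Delta=|\ip wc-1|>\eps$. By \eqref{eq:entry}, $\Var\ip{w'}c\le16\mu\le\eps^2/8$. So $|\ip{w'}c-1|\le\eps/2$ with probability at least $1/2$. In that case $|\ip{w-w'}c|\ge\Delta/2$ and $\ip{w+w'}c\le2+3\Delta/2$. The codeword $\tilde c=c/(2+3\Delta/2)\in\mathcal B$ then satisfies
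\[
\ip{w+w'}{\tilde c}\le1,\qquad|\ip{w-w'}{\tilde c}|\ge\frac\Delta{4+3\Delta}\ge\frac\eps7 .
\]
Condition on $J=\{j:w_j\ne w_j'\}$. The signs of $w_j-w'_j$ on $J$ are independent and uniform, and $(\tilde c_j/p_j)_{j\in J}\in\mathcal F$. By Claim~\ref{clm:chain}, such a $\tilde c$ exists with probability at most $1/(2m)$. Thus $w$ fails with probability at most $1/m$.
\end{proof}

\subsection{Tightening the Windows}

To bound $\sum_jp_j$, we must turn loose blocks into tight ones. We begin with a statement about words.

\begin{lemma}\label{lem:label}
Let $\Sigma=\Sigma_0\sqcup\Sigma_1$ be finite and $D\ge1$. For each $\sigma\in\zo^D$, let $x^\sigma\in\Sigma^D$ satisfy $x_j^\sigma\in\Sigma_{\sigma_j}$ for all $j$. Let $\mathcal R$ be a family of pairs $(U,V)$ with $U\subseteq\Sigma_0$ and $V\subseteq\Sigma_1$. Suppose that whenever $u\in\Sigma_0$ and $v\in\Sigma_1$ occur in the same coordinate, some $(U,V)\in\mathcal R$ has $u\in U$ and $v\in V$. Then, for some $(U,V)\in\mathcal R$, the words shatter a set of size at least $D/(20|\mathcal R|\log|\Sigma|)$ with low set $U$ and high set $V$.
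\end{lemma}

\begin{proof}
Let $d$ be the largest size of a set shattered in this way. For $(U,V)\in\mathcal R$ and $J\subseteq[D]$, the class
\[
F_J=\{\sigma|_J:x^\sigma_i\in U\cup V\text{ for all }i\in J\}
\]
has VC-dimension at most $d$. Fix an orientation of it as in Lemma~\ref{lem:hlw}.

Given $x=x^\sigma$ on a set $I$ and a coordinate $j\notin I$, the pair $(U,V)$ guesses $\sigma_j$ as follows. Let $J=\{j\}\cup\{i\in I:x_i\in U\cup V\}$. If exactly one extension of $\sigma|_{J\setminus\{j\}}$ lies in $F_J$, it follows that extension. If both do, it follows the head of the edge between them. Otherwise it guesses $0$. Fix $\sigma$ and a set $I'$, and guess each $j\in I'$ from $I'\setminus\{j\}$. For all $j$ with $x_j\in U\cup V$ the set $J$ is the same, and each error uses a different edge leaving $\sigma|_J$. So the pair errs on at most $d$ such $j$.

Combine the guesses. Output $0$ if there is a symbol $u\in\Sigma_0$ occurring in coordinate $j$ such that all pairs with $u\in U$ guess $0$. Otherwise output $1$. This is correct whenever all pairs containing $x_j$ guess correctly. For $\sigma_j=0$ this is immediate. For $\sigma_j=1$, every candidate $u$ shares a pair with $x_j$, and that pair guesses $1$. So the combined guess errs on at most $|\mathcal R|d$ coordinates of $I'$.

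Let $r=\lfloor D/(2\log|\Sigma|)\rfloor$, and average over sets $I'$ of size $r+1$. There is a set $I$ of size $r$ such that, for uniform $\sigma$ and uniform $j\notin I$, the error probability $e$ is at most $|\mathcal R|d/(r+1)$. Let $h$ be the binary entropy function. By Fano's inequality and concavity,
\[
D=H(\sigma)\le H(x|_I)+\sum_{j\notin I}H(\sigma_j\mid x|_I)\le D/2+D\,h(e).
\]
Hence $e>1/10$, and the bound on $d$ follows.
\end{proof}

\begin{lemma}\label{lem:tighten}
Let $A$ be a loose $k$-block of height $a$. Using only codewords of $A$, one can form a tight block $A'\subseteq A$ of some height $b$ with $b|A'|\ge a|A|/\Phi_k$, in each of the following ways.
\begin{enumerate}
\item[(a)] If $\delta\le2^{-k-9}$ and $C$ has aspect ratio at most $R$: a strict $(\delta,\chi)$-block, with $\Phi_k=O(\Gamma\log\Gamma)$ for $\Gamma=\log(2R)/(\delta\chi)^2$.
\item[(b)] If $\delta\le2^{-k-9}$: a $(\delta,\chi)$-block, with $\Phi_k=O(\Gamma\log\Gamma)$ for $\Gamma=1/(\delta\chi)^2$.
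\item[(c)] A $(2^{-i},\chi)$-block for some $1\le i\le k+9$, with $\Phi_k=O(k2^k\chi^{-2}\log(2/\chi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Bounding the high values.}
Consider the loose $k$-blocks $A_1\subseteq A$ that use codewords of $A$ and have height $a_1=128^ia$ for some integer $i\ge0$. There are finitely many. Choose one maximizing $a_1|A_1|$, and measure all values in units of $a_1$.

Label each entry as low, high and at most $256$, or above $256$. Lemma~\ref{lem:label}, with three symbols and two pairs, gives a set $A_2\subseteq A_1$ of size at least $|A_1|/64$ that is shattered with only one kind of high label. If that label were ``above $256$'', then $A_2$ would be a loose $k$-block of height $128$ with all thresholds equal to $128$. This contradicts maximality. So $A_2$ is a block with low values in $[0,8]$ and high values in $[1,256]$. At each coordinate, any low value $x$ and any high value $y$ satisfy $y-x\ge2^{-k}$.

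In each case below we apply Lemma~\ref{lem:label} again, tagging each label as low or high. The resulting height is at least $1$, so it suffices to bound $|\mathcal R|\log|\Sigma|$.

\emph{Case (b).}
Let $\omega$ be the power of two in $(\delta\chi/2,\delta\chi]$. Label a value by its cell $[i\omega,(i+1)\omega)$. Let $b'$ and $b$ be the left endpoints of the cells of $x$ and $y$. Then $1\le b\le256$ and
\[
b-b'>2^{-k}-\omega>256\delta\ge\delta b .
\]
So these cells lie inside the two windows of a tight $(\delta,\chi)$-block of height $b$. Let $\mathcal R$ consist of the pairs of cells that arise in this way. Both $|\mathcal R|$ and $|\Sigma|$ are $O(\Gamma)$.

\emph{Case (a).}
If $|A_2|=1$, the two values $x$ and $y$ already form a strict block. Otherwise drop one coordinate of $A_2$, and use only codewords that are high there. Their nonzero entries are at least $1/R$. Label high values as in (b). Label low values by the cell $\{0\}$ or by a cell $[(1+\omega)^i/R,(1+\omega)^{i+1}/R)$. The inequality of (b) still holds. There are $O(\log(2R)/\omega)$ low labels, so $|\mathcal R|$ and $|\Sigma|$ are again $O(\Gamma)$.

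\emph{Case (c).}
Round $\chi$ down to a power of two, and label values by cells of length $2^{-k-9}\chi$. For each $1\le i\le k+9$, put into $\mathcal R$ every pair of cells of length $2^{-i}\chi$ whose left endpoints satisfy
\[
1\le b\le256,\qquad2^{8-i}<b-b'\le2^{11-i}.
\]
Each such cell is a union of labels, and the pair lies inside the windows of a tight $(2^{-i},\chi)$-block of height $b$. The values $x,y$ are covered by the index $i$ with $2^{9-i}\le y-x<2^{10-i}$. Each $i$ contributes $O(2^i/\chi^2)$ pairs. Thus $|\mathcal R|=O(2^k/\chi^2)$ and $\log|\Sigma|=O(k\log(2/\chi))$.
\end{proof}

\subsection{Bounding the Size of the Sparsifier}

Fix one of the cases (a), (b), (c), and take $\Phi_k\ge1$ from Lemma~\ref{lem:tighten}. The condition on $\delta$ holds for all $k\le k_0$, because $2^{-20}\eps<2^{-k_0-9}$. Define $N_k$ in the three cases as
\[
\CV(C,\delta,\chi,\rho),\qquad\CVP(C,\delta,\chi,\rho),\qquad\sum_{i=1}^{k+9}\CVP(C,2^{-i},\chi,\rho),
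\]
respectively.

\begin{lemma}\label{lem:size}
$\displaystyle\sum_jp_j\le1+O\Big(\frac L\rho\sum_{k\le k_0}\frac{\Phi_kN_k}{\mu_k}\Big)$.
\end{lemma}

\begin{proof}
An \emph{incidence} is a step of the procedure together with a coordinate raised in that step. There are $m(\sum_jp_j-1)$ incidences. Call one \emph{late} if, just before the step, the coordinate's probability was at least half its final value. At least half of the incidences of each coordinate are late.

Partition $[m]$ into at most $L$ classes $V_t=\{j:2^{-t-1}<p_j\le2^{-t}\}$, using the final probabilities. Consider a step that raises a heavy $(k,b)$-shattered set $A$, with shattering codewords $c^\sigma\in\mathcal B$. Let $A^t$ be the set of late coordinates of $A$ in $V_t$. At that step, their probabilities lie in $(2^{-t-2},2^{-t}]$. So $A^t$, if nonempty, is a loose $k$-block of height $a=2^{-t-2}b$.

Put $y_t=\E_\sigma\wt(c^\sigma|_{V_t})$, so that $\sum_ty_t\le1$. Call a nonempty piece $A^t$ \emph{good} if $|A^t|\ge y_t|A|/4$. The other pieces have total size at most $|A|/4$. Hence at least a quarter of all incidences belong to good pieces.

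Let $A^t$ be good. By Claim~\ref{clm:trim}, it contains a loose block of size $r\ge|A^t|/2$ all of whose codewords satisfy
\[
\wt(c|_{V_t})\le3y_t\le\frac{24r}{|A|}\le\frac{24rb}{\mu_k}=\frac{96\cdot2^t\,ar}{\mu_k}.
\]
Use Lemma~\ref{lem:tighten} to remove disjoint tight blocks from it until at least $r/2$ coordinates have been removed. Each removed block $A_i$, of height $b_i$, has $b_i|A_i|\ge ar/(2\Phi_k)$. Its codewords therefore satisfy
\begin{equation}\label{eq:mass}
\wt(c|_{V_t})\le\frac{192\cdot2^t\Phi_k}{\mu_k}\,b_i|A_i| .
\end{equation}

Now fix $k$ and $t$, and collect these tight blocks over all steps with this value of $k$. A coordinate of $V_t$ was raised fewer than $M=m2^{-t}$ times, so it lies in at most $M$ of the blocks. By \eqref{eq:mass}, Lemma~\ref{lem:clean} applies with $V=V_t$ and
\[
q=\frac{\kappa\rho\mu_k}{192\,m\Phi_k}.
\]
In case (c), we apply it separately for each scale $2^{-i}$. It follows that the blocks have total size at most $256N_k/q=O(m\Phi_kN_k/(\rho\mu_k))$. The tight blocks cover at least a quarter of each good piece. Summing over $k$ and $t$ proves the lemma.
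\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemmas~\ref{lem:correct} and~\ref{lem:size}, $w$ is a random sparsifier of expected size
\[
1+O\Big(\frac{L^3}{\rho\,\eps^2}\sum_{k\le k_0}k^44^{-k}\Phi_kN_k\Big).
\]
The term $1$ is absorbed, because a nonzero code has a singleton witness. In cases (a) and (b), $\Phi_kN_k$ does not depend on $k$, and $\sum_kk^44^{-k}=O(1)$. In case (c), exchange the order of summation and use $\sum_{k\ge\max\{1,i-9\}}k^52^{-k}=O(i^52^{-i})$. This bounds $\RS(C,\eps)$. Since $w$ succeeds with probability at least $1/2$, some successful outcome has at most twice the expected size. This bounds $\US(C,\eps)$.
\end{proof}

\section{Optimality of the Bounds}

We now prove Theorem~\ref{thm:tight}. Put $\eta=64\eps\le1/4$ and $s=\lfloor\ln n/(64\eta^2)\rfloor$.

\subsection{A Sparse Set System}

\begin{claim}\label{clm:gadget}
Let $n$ be sufficiently large in terms of $\eps$, and let $n'\ge\sqrt n$ be even. There is a family $\mathcal E$ of $s$-subsets of $[n']$ with the following properties.
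\begin{enumerate}
\item The family $\mathcal E\cup\{\emptyset\}$ has VC-dimension at most $13$.
\item For every $w\in\R_{\ge0}^{n'}$ with at most $n'/2$ nonzero entries, some $e\in\mathcal E$ has $|w(e)-s|\ge\eta s/2$, where $w(e)=\sum_{j\in e}w_j$.
\end{enumerate}
\end{claim}

\begin{proof}
Draw $(n')^3$ independent uniform $s$-subsets. Since $s\le(n')^{1/4}$, two of them share $13$ points with probability at most $(s^2/n')^{13}\le(n')^{-6.5}$. So with probability $1-o(1)$ no two do, which gives the first property.

For the second, we show that for each $w$, a uniform $s$-set satisfies one fixed inequality, either $w(e)\ge s+\eta s/2$ or $w(e)\le s-\eta s/2$, with probability at least $1/n'$. These inequalities define halfspaces, so Lemma~\ref{lem:net} then finishes the proof.

Let $\bar w$ be the average entry of $w$. Suppose $\bar w\ge1+\eta/2$. Among the $n'$ cyclic shifts of any $s$-set, one has weight at least $s\bar w$, as required.

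Suppose instead that $\bar w<1+\eta/2$. Let $E$ be the event that $s$ independent coordinates have total weight at most $(1-\eta)s\bar w$, which is at most $s-\eta s/2$. Tilt the uniform distribution by the factor $1-2\eta$ on a half of $[n']$ containing the support of $w$, and by $1+2\eta$ on the other half. Under the tilted distribution the expected total is $(1-2\eta)s\bar w$, so $E$ has probability at least $\eta$ by Markov's inequality. By Cauchy--Schwarz, under the uniform distribution $E$ has probability at least $\eta^2(1+4\eta^2)^{-s}\ge(n')^{-1/4}$. A coordinate repeats with probability at most $(n')^{-1/2}$. So a uniform $s$-set satisfies the inequality with probability at least $1/n'$.
\end{proof}

\subsection{Building the Code}

Write $n=16^T$, and set
\[
\lambda=1+2\omega,\quad H=\lfloor1/\log\lambda\rfloor=\Theta(1/\omega),\quad Q=THU,\quad p=\lceil sQ/\rho\rceil,\quad z=s/(pn).
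\]
A \emph{type} is a triple of integers $(t,h,u)$ with $0\le t<T$, $0\le h<H$ and $0\le u<U$. Its \emph{high value} is $a=4^{-t}\lambda^h$ and its \emph{low value} is $a\beta_u$, where $\beta_u=\lambda^{-u}z/2$. Distinct high values have ratio at least $\lambda$, and every low value is at most $z$.

A \emph{unit} has $n$ positions of each type, so $nQ$ positions in all. The positions of type $(t,h,u)$ are divided into $4^t$ \emph{cells} of size $n/4^t\ge\sqrt n$. Each cell carries a family from Claim~\ref{clm:gadget}.

The code has \emph{levels} $r=1,\dots,T$. Level $r$ consists of $p$ units, in which every position is represented by $2^r$ identical coordinates. Geometric duplication of this kind also underlies the Boolean lower bounds in~\cite{BG25,LMW26}.

A \emph{basic codeword} is specified by an \emph{active} unit, at some level $r$, and a choice of a set from $\mathcal E\cup\{\emptyset\}$ in each of its cells. In the active unit, the chosen positions take their high values and all other positions take their low values. Every other coordinate of level at most $r$ has value $z$. Coordinates of higher levels are zero.

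Let $C$ consist of the positive multiples of basic codewords. Its length and aspect ratio are as stated in Theorem~\ref{thm:tight}.

\begin{claim}\label{clm:hard}
Every $(1\pm\eps)$-sparsifier of $C$ has size at least $TpnQ/4$.
\end{claim}

\begin{proof}
Let $w$ be a sparsifier, and fix a unit of level $r$. A basic codeword with this active unit has weight at most
\[
2^r\cdot2sQ+2^{r+1}pnQz=4\cdot2^rsQ .
\]
Let $\tilde w$ assign to each position of the unit the average weight of its $2^r$ coordinates. Call a cell \emph{sparse} if $\tilde w$ vanishes on at least half of it. In each sparse cell choose $e$ with $|\tilde w(e)-s|\ge\eta s/2$. Let $c^+$ use those chosen sets with $\tilde w(e)>s$, and let $c^-$ use those with $\tilde w(e)<s$. Both use $\emptyset$ in all other cells. If the sparse cells contain $X$ positions, then
\[
8\eps sQ\ \ge\ 2^{-r}\ip{w-\one}{c^+-c^-}\ =\sum_{\text{sparse cells}}a(1-\beta_u)\,|\tilde w(e)-s|\ \ge\ \frac{\eta sX}{4n}.
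\]
Thus $X\le nQ/2$, and $w$ has at least $nQ/4$ nonzero entries in this unit. There are $Tp$ units.
\end{proof}

\begin{claim}\label{clm:nowit}
If $\delta\chi\le\omega$, then $\CV(C,\delta,\chi,\rho)=O(\rho/z)$ and $\CVP(C,\delta,\chi,\rho)=O(U\rho/z)$.
\end{claim}

\begin{proof}
Consider a witness of either kind, of size $\ell$. Since $nQ\le\rho/z$, we may assume $\ell\ge8nQ$. The witness cannot contain two identical coordinates. In the same block they could not be shattered, and in different blocks they would violate the entrywise bound. So it has at most $nQ$ coordinates in any unit.

Let $j^*$ be a witness coordinate of highest level, and let $A$ be its block, of height $b$. Consider any codeword of this block that is high at $j^*$, and write it as $\tau$ times a basic codeword. It equals $\tau z$ on every witness coordinate outside its active unit.

It follows that $|A|\le2nQ+1$. Otherwise a pattern with more than $nQ$ high and more than $nQ$ low coordinates could not be realized. So at least $\ell/2$ witness coordinates lie outside both $A$ and the active unit. The off-block conditions give
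\begin{equation}\label{eq:bg}
\tau z\le\rho b<b,\qquad\tau z\ell/2\le\rho b|A| .
\end{equation}
By the first inequality, every coordinate of $A$ that is high in this codeword is a chosen position of the active unit.

Apply this to the all-high pattern. Then $A$ lies in one unit. Since $1+\delta\chi<\lambda$, all its coordinates have the same high value $a=4^{-t}\lambda^h$. In any pattern with $j^*$ high we have $b\le\tau a$, so the low coordinates are not chosen positions. Hence, in each cell, the positions of $A\setminus\{j^*\}$ are shattered by $\mathcal E\cup\{\emptyset\}$. There are $4^tU$ cells with high value $a$, so $|A|\le14\cdot4^tU$.

For a $\CV$ witness, consider also the pattern in which only $j^*$ is high. Its low values $\tau a\beta_u$ agree to within a factor less than $\lambda$. So all of $A\setminus\{j^*\}$ has the same index $u$, and $|A|\le14\cdot4^t$.

Substituting these bounds and $b\le2\tau4^{-t}$ into the second inequality of \eqref{eq:bg} proves the claim.
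\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By Claims~\ref{clm:hard} and~\ref{clm:nowit},
\[
\frac{\US(C,\eps)}{\CV(C,\delta,\chi,\rho)}=\Omega\Big(\frac{TpnQz}\rho\Big)=\Omega\Big(\frac{T^2HUs}\rho\Big)=\Omega\Big(\frac{U\log^3m}{\rho\,\eps^2\omega}\Big).
\]
For $\CVP$ the bound is smaller by a factor of $U$.
\end{proof}

\begin{remark}\label{rem:small}
Two smaller examples justify the remaining optimality statements.

First let $\delta\le\rho/4$ and $G=\lfloor\rho/(2\delta)\rfloor$. Take $G$ disjoint copies $A_1,\dots,A_G$ of $[G]$, and take the positive multiples of the vectors $(1-2\delta)\one_{A_i}+2\delta(\one_B,\dots,\one_B)$ for $i\in[G]$ and $B\subseteq[G]$. They form a $(\delta,\chi,\rho)$-witness of size $G^2$, but they span a space of dimension at most $2G$. By Carath\'eodory's theorem, every restriction has an exact sparsifier of size at most $2G=O(\delta/\rho)\cdot G^2$. So the factor $\delta/\rho$ in Theorem~\ref{thm:lb} is needed.

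Next let $\eps<1/22$, and let $C$ consist of the positive multiples of $\{1-11\eps,1\}^m$. It is a single block at scale $10\eps$, so $\US(C,\eps)=\Omega(m)$ by Theorem~\ref{thm:lb}. However, $\CVP(C,\delta,\chi,\rho)=1$ for $\delta\ge22\eps$ and $\chi,\rho\le1/2$. So the scale in Theorem~\ref{thm:ub} must be $O(\eps)$.
\end{remark}

\section{From Arbitrary to Random Sparsifiers}

The idea is to subtract small multiples of sparsifiers from the all-ones vector until little remains, and then to sample from the subtracted terms.

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
Let $k=\US(C,\eps)$ and $B=\lceil2\log(1/\eps)\rceil$. Fix $S\subseteq[m]$. For $x\in\R^S$, define the seminorm
\[
\|x\|=\sup\big\{|\ip x{c|_S}|:c\in C,\ \wt(c|_S)\le1\big\}.
\]
A nonnegative vector $w$ is a $(1\pm\eps)$-sparsifier of $C|_S$ exactly when $\|w-\one\|\le\eps$.

\emph{Sparsifying fractional vectors.}
For each $S'\subseteq S$, fix a $(1\pm\eps)$-sparsifier $w^{S'}$ of $C|_{S'}$ of size at most $k$. Round a given $x\in[0,1]^S$ down to $\sum_{b=1}^B2^{-b}\one_{S_b}$, losing at most $2^{-B}\le\eps^2$ in each coordinate. Put $w(x)=\sum_b2^{-b}w^{S_b}$. This vector has at most $Bk$ nonzero entries, all at coordinates where $x_j\ge2^{-B}$, and
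\[
\|w(x)-x\|\le\eps\|x\|+\eps^2 .
\]
Only finitely many vectors $w(x)$ occur. So we can fix $\lambda\in(0,1/2)$ such that $x-\lambda w(x)\ge0$ for every $x\in[0,1]^S$.

\emph{Subtracting.}
Set $x_0=\one$, $w_i=w(x_i)$ and $x_{i+1}=x_i-\lambda w_i$. Let $\alpha_i=(1-\lambda)^i$ and $e_i=\|x_i-\alpha_i\one\|$, and let $I$ be the first index with $\alpha_I\le\eps$. For $i<I$ we have $\|w_i-x_i\|\le\eps e_i+2\eps\alpha_i$. Also
\[
x_{i+1}-\alpha_{i+1}\one=(1-\lambda)(x_i-\alpha_i\one)-\lambda(w_i-x_i),
\]
so $e_{i+1}\le(1-\lambda/2)e_i+2\lambda\eps\alpha_i$. Sum over $i<I$, using $e_0=0$ and $\lambda\sum_{i<I}\alpha_i=1-\alpha_I$. This gives $\lambda\sum_{i<I}e_i\le4\eps$, and hence
\[
\lambda\sum_{i<I}\|w_i-\alpha_i\one\|\le8\eps .
\]
Let $v=w_i/\alpha_i$ with probability $\lambda\alpha_i$ for each $i<I$, and let $v=0$ with the remaining probability $\alpha_I$. Then $\E v=\one-x_I\le\one$ and $\E\|v-\one\|\le9\eps$.

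\emph{Making every outcome accurate.}
The distributions on the finite support of $v$ that satisfy $\E\|v-\one\|\le9\eps$ form a polytope. Each vertex of this polytope is supported on at most two points. Write the law of $v$ as a mixture of vertices, and replace each vertex by its mean. The resulting random vector $v'$ has $\E v'\le\one$. By convexity, it is always a $(1\pm9\eps)$-sparsifier, and its size is at most $2Bk$.

Finally, output $v'$ with probability $1-1/m$, and otherwise output the nonnegative vector $m\one-(m-1)\E v'$. The output has expectation $\one$ and expected size at most $2Bk+1$.
\end{proof}

\begin{thebibliography}{MNSZ22}

\bibitem[BK96]{BK96}
A.~A. Bencz\'ur and D.~R. Karger.
Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time.
In \emph{STOC}, 1996.

\bibitem[BG25]{BG25}
J.~Brakensiek and V.~Guruswami.
Redundancy is all you need.
In \emph{STOC}, 2025.

\bibitem[CKST19]{CKST19}
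C.~Carlson, A.~Kolla, N.~Srivastava, and L.~Trevisan.
Optimal lower bounds for sketching graph cuts.
In \emph{SODA}, 2019.

\bibitem[FKNP21]{FKNP21}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Annals of Mathematics}, 194, 2021.

\bibitem[HLW94]{HLW94}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Information and Computation}, 115, 1994.

\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl.
$\eps$-nets and simplex range queries.
\emph{Discrete \& Computational Geometry}, 2, 1987.

\bibitem[JPR25]{JPR25}
Z.~Jia, Y.~Polyanskiy, and A.~Rakhlin.
A gapped scale-sensitive dimension and lower bounds for offset Rademacher complexity.
arXiv:2509.20618, 2025.

\bibitem[KPS24]{KPS24}
S.~Khanna, A.~Putterman, and M.~Sudan.
Code sparsification and its applications.
In \emph{SODA}, 2024.

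\bibitem[KPS26]{KPS26}
S.~Khanna, A.~Putterman, and M.~Sudan.
A unified theory of sparsification.
arXiv preprint, July 2026.

\bibitem[LMW26]{LMW26}
S.~Lovett, R.~Meka, and Y.~Wang.
Moonflowers and efficient code sparsification.
arXiv:2605.08676, 2026.

\bibitem[MV03]{MV03}
S.~Mendelson and R.~Vershynin.
Entropy and the combinatorial dimension.
\emph{Inventiones Mathematicae}, 152, 2003.

\bibitem[MNSZ22]{MNSZ22}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik.
A second moment proof of the spread lemma.
arXiv preprint, 2022.

\bibitem[Sau72]{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13, 1972.

\bibitem[She72]{She72}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific Journal of Mathematics}, 41, 1972.

\bibitem[ST11]{ST11}
D.~A. Spielman and S.-H. Teng.
Spectral sparsification of graphs.
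\emph{SIAM Journal on Computing}, 40, 2011.

\end{thebibliography}

\end{document}
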